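\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{prf}{\par\noindent\textit{Proof.}\ }{\hspace*{\fill}$\square$\par\medskip}
\theorembodyfont{\rmfamily}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Td}{\operatorname{Td}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\m}{\mathfrak m}

\begin{document}

\title{\textbf{Power sums of exponents and coexponents of reflection groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W$ be an irreducible finite complex reflection group. We show that its
exponents, and likewise its coexponents, form at most two arithmetic
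progressions with the same difference. This gives uniform polynomial formulae
for all their power sums. For Coxeter groups only three parameters remain:
the Coxeter number, the rank, and the second exponent. For all duality groups,
in particular for all Coxeter groups, the proof uses no classification.
\end{abstract}

\section{Introduction}
Let $W\neq1$ be a finite complex reflection group acting irreducibly on a
vector space $V$ of dimension $r$. If $d_1\leqslant\dots\leqslant d_r$ are the
degrees of its basic invariants, then the $m_i=d_i-1$ are its exponents. Its
coexponents $1=m_1^*<m_2^*\leqslant\dots\leqslant m_r^*$ are the polynomial
degrees in a homogeneous basis of the module of invariant vector fields.
One calls $W$ a duality group, with Coxeter number $h=d_r$, if
$m_i+m^*_{r+1-i}=h$ for all $i$. Irreducible finite Coxeter groups are duality
groups with $m_i^*=m_i$.

Put $\alpha:=m_2^*-1$ (and $\alpha:=1$ if $r=1$), and define polynomials
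$S_n$ in three variables, with rational coefficients, by
\begin{equation}\label{defS}
\sum_{n=0}^\infty S_n(a,\alpha,l)\frac{t^n}{n!}
=e^{at}\,\frac{e^{l\alpha t}-1}{e^{\alpha t}-1}\,.
\end{equation}
For $l\in\mathbb Z_{\geqslant0}$ one has
$S_n(a,\alpha,l)=\sum_{j=0}^{l-1}(a+j\alpha)^n$. We shall prove
(Theorem~\ref{complexthm}) that for every $W$ there are integers
$\beta,l,a,b$ such that for all $n\in\mathbb Z_{\geqslant0}$
\begin{align}\label{coexp}
\sum_{i=1}^r(m_i^*)^n&=S_n(1,\alpha,r-l)+S_n(1+\beta,\alpha,l),\\
\label{exp}
\sum_{i=1}^r m_i^{\,n}&=S_n(a,-\alpha,r-l)+S_n(b,-\alpha,l).
\end{align}
For Coxeter groups the auxiliary integers can be eliminated
(Theorem~\ref{realthm}): whether $r$ is even or odd,
\begin{equation}\label{real}
\sum_{i=1}^r m_i^{\,n}=S_n\Bigl(1,\,m_2-1,\,\frac r2\Bigr)
+S_n\Bigl(h-1,\,1-m_2,\,\frac r2\Bigr).
\end{equation}
None of the three parameters $h,r,m_2$ can be omitted.

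For duality groups the formulae come from a structure theorem, proved without
the classification. The tangent space of $V/W$ at the origin is a graded
algebra with Hilbert series $\sum_i q^{m_i^*-1}$, and we show that its quotient
by a single element of degree $\alpha$ has dimension at most two.
For the remaining groups we do use the Shephard--Todd list.

\section{Earlier work and preliminaries}
In answer to a question of Panyushev, Burns and Suter \cite[Theorem~5.5]{BS}
expressed the power sums of Coxeter exponents as polynomials in $h$, $r$, and
two further parameters. They start from a factorization
\begin{equation}\label{product}
\sum_{i=1}^r q^{m_i}=q\,\frac{\prod_{v\in V_+}(1-q^v)}{\prod_{v\in V_-}(1-q^v)}\,,
\qquad |V_+|=|V_-|\leqslant2,
\end{equation}
which they trace back to Macdonald and establish through the classification.
In \cite[Proposition~4.2]{BS} they also describe $V_\pm$ by $h$ and two numbers
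read off from the marks of the extended Dynkin diagram, with separately assigned
values in the noncrystallographic types. Two progressions appear in the proof
of that proposition for some exceptional types, following earlier work of
Burns. For simply-laced types the existence of a factorization, without the
bound on $|V_\pm|$, has a uniform proof; see \cite[Section~4]{BS}, and also
\cite{RY}, where the underlying identity is credited to Stembridge. The duality
groups with a single progression are the coincidental groups of \cite{RSS}.

Formula (\ref{product}) does not extend to complex reflection groups. Its right
hand side is palindromic, whereas $G_{24}$ has exponents $3,5,13$.

We refer to \cite{LT} for reflection groups and to \cite{BH} for commutative
algebra. Recall that $N=\sum m_i$ counts the reflections and $N^*=\sum m_i^*$
the reflecting hyperplanes, so that $N^*\leqslant N$. Write $\bar v$ for the
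image of $v\in V$ in $M:=V/W$, and $D\subset M$ for the image of the reflecting
hyperplanes. By Steinberg's theorem the stabilizer $W_v$ is a product of
irreducible reflection groups $W_j\subset\operatorname{GL}(V_j)$. Near $\bar v$
we have
\begin{equation}\label{local}
M\cong V^{W_v}\times\prod_j V_j/W_j,
\end{equation}
and $D$ is the union of the preimages of the discriminants of the $W_j$.
The values at $\bar v$ of the invariant vector fields span the tangent space of
the first factor.

\emph{From here to the end of Section~4, $W$ is a duality group.}
Thus $N+N^*=rh$. We need the flat structure on $M$. It is due to K.~Saito and
Dubrovin for Coxeter groups, and in general to Kato, Mano, and Sekiguchi
\cite[Sections~3 and~5]{KaMS}; see also Konishi, Minabe, and Shiraishi
\cite[Proposition~3.1, Theorem~7.5, Corollary~7.6]{KoMS}. Its construction is
uniform for duality groups.

\begin{theorem}[\cite{KaMS,KoMS}]\label{flat}
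There are basic invariants $t_1,\dots,t_r$, with $\deg t_i=d_i$ and coordinate
fields $\partial_i$, and a commutative associative $\C[M]$-bilinear product
$\partial_i\circ\partial_j=\sum_k c_{ij}^k\partial_k$ with unit $\partial_r$,
such that the following hold.
\begin{itemize}
\item[\textup{(a)}] $c_{ij}^k\in\C[t_1,\dots,t_{r-1}]$ is homogeneous of degree
$h+d_k-d_i-d_j$.
\item[\textup{(b)}] Let $U$ be multiplication by
$E=\sum_i\frac{d_i}{h}t_i\partial_i$. The fields $U\partial_j$ form a basis of
the invariant vector fields, and $\det U$ is a reduced equation of $D$.
\item[\textup{(c)}] Every $\lambda\in V^*$, viewed locally as a function on
$M\setminus D$, satisfies
$\partial_i\partial_j\lambda=\sum_k c_{ij}^k\,\partial_k\partial_r\lambda$.
\end{itemize}
\end{theorem}

Let $\A=\A_W$ be the algebra $(T_0M,\circ)$. It is graded by
$\deg\partial_i=h-d_i$, so its Hilbert series is $\sum_i q^{m_i^*-1}$.

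\section{The discriminant and its conormal variety}
Let $Y$ be the affine space with coordinates $t_1,\dots,t_{r-1}$, and let
$$\OO=\C[T^*Y]=\C[t_1,\dots,t_{r-1},p_1,\dots,p_{r-1}],\qquad \deg p_i=h-d_i.$$
All the variables have degrees strictly between $0$ and $h$, and the Poisson
bracket has degree $-h$. Put $p_r:=1$, let $I\subset\OO$ be the ideal generated
by the elements $p_ip_j-\sum_kc_{ij}^kp_k$, and put $R=\OO/I$ and
$L=\operatorname{Spec}R$. Then $R$ is free over $\C[Y]$ with basis
$p_1,\dots,p_r$, hence Cohen--Macaulay. Its fibre over a point of $Y$ is the
tangent algebra of $M$ at any point above it. For $\xi\in L$ let $\A_\xi$ be the
local ring at $\xi$ of the fibre of $L\to Y$. The origin is the only point of
$L$ over $0\in Y$, and its local ring in the fibre is $\A$.

We map $L$ to $M$ by solving $\sum_{i=1}^r\frac{d_i}{h}t_ip_i=0$ for $t_r$.
This is a finite map with image $D$. Its fibre over $\bar v$ has the coordinate
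ring
$$K_v:=T_{\bar v}M/(E)=\operatorname{coker}U(\bar v),\qquad \dim K_v=\rk W_v,$$
where the dimension comes from (\ref{local}) and Theorem~\ref{flat}(b).

The first lemma is standard in the theory of F-manifolds \cite{He}.
For Coxeter groups the ring $R$ is studied in \cite{GMS}.

\begin{lemma}\label{conormal}
The ideal $I$ is radical and $\{I,I\}\subset I$. The covector
$\sum_{i=1}^rp_i\,dt_i$ identifies $L$ with the conormal variety of $D$ in
$\mathbb PT^*M$.
\end{lemma}
\begin{prf}
The matrix $U-t_r$ does not depend on $t_r$, and $\det U$ is reduced. So over a
general point of $Y$ the eigenvalues of $U$ are distinct and the fibre of $R$
is reduced. Since $R$ is free, it is reduced and all components of $L$ dominate
$Y$. At a general point of $L$ the covector $\sum p_i\,dt_i$ is a character of
the tangent algebra that kills $E$. It therefore kills the image of $U$, which
is the tangent space of $D$. The resulting embedding $L\to\mathbb PT^*M$ is
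closed because $L\to M$ is finite, so its image is the conormal variety.
Finally $dt_r+\sum_{i<r}p_i\,dt_i$ vanishes on the smooth part of $L$. Hence
$L\subset T^*Y$ is Lagrangian, and its ideal is closed under the bracket.
\end{prf}

For $\bar v\in D$ let $\ell$ be the line through $\bar v$ parallel to the
$t_r$-axis, with coordinate $s=t_r-t_r(\bar v)$. On $\ell$ we have
$U=U(\bar v)+s$. A small positive circle around $\bar v$ in $\ell$ lifts to a
path from some $v'$ near $v$ to $w_vv'$, with $w_v\in W_v$. For $v=0$ we call
this element a Coxeter element $c$. A covector $\omega=\sum\omega_i\,dt_i$ with
constant coefficients \emph{has weight} $\delta$ if $\omega_i=0$ unless
$h-d_i=\delta$. We abbreviate $\mathbf e(x)=\exp(2\pi\sqrt{-1}\,x)$.

\begin{lemma}\label{monodromy}
If $\omega\neq0$ has weight $\delta$ and $\omega U(\bar v)=0$, then
$\mathbf e\bigl((1+\delta)/h\bigr)$ is an eigenvalue of $w_v$. The eigenvalues
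of $c$ are the $\mathbf e(m_i^*/h)$.
\end{lemma}
\begin{prf}
Let $\lambda_1,\dots,\lambda_r$ be a basis of $V^*$, and put
$G=(\partial_j\lambda_i)_{i,j}$ and $B=\operatorname{diag}(m_j/h)$.
Since $\partial_j\lambda_i$ is homogeneous of degree $-m_j$, contracting
Theorem~\ref{flat}(c) with $E$ gives $(\partial_rG)U=-GB$. Hence
$\partial_r(G^{-1})=BU^{-1}G^{-1}$. With $m=h-1-\delta$ we get on $\ell$
$$\partial_s(\omega G^{-1})=\frac{m}{hs}\,\omega G^{-1}.$$
The row $\omega G^{-1}$ lists the coefficients of $\omega$ in the basis
$d\lambda_i$. So along the lifted circle $\omega=s^{m/h}\omega_0$ with a
constant $\omega_0\in V^*\setminus\{0\}$. As the form $\omega$ is
$W$-invariant, $\omega_0\circ w_v^{-1}=\mathbf e(m/h)\,\omega_0$, which proves
the first claim. For $v=0$ the argument applies to all the $dt_i$ and gives
$r$ independent eigenvectors.
\end{prf}

The next two lemmas are close to results of Bessis \cite{Be} on well-generated
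groups, and the idea of factoring $c$ along $\ell$ is his (see also \cite{Do}).
We give proofs that use only the duality hypothesis.

\begin{lemma}\label{semisimple}
At every point of $M$ the operator $U$ is diagonalizable. In particular $\ell$
meets $D$ at $\bar v$ with multiplicity $\rk W_v$.
\end{lemma}
\begin{prf}
Let a line parallel to the $t_r$-axis meet $D$ in $\bar v_1,\dots,\bar v_k$ with
multiplicities $n_1,\dots,n_k$. The $n_i$ are the algebraic multiplicities of
the eigenvalues of $U$ on that line, and the $\rk W_{v_i}$ are the geometric
ones. A large circle in the line is freely homotopic in $M\setminus D$ to a
circle in the $t_r$-axis. So $c$ is a product of conjugates of the $w_{v_i}$,
one for each $i$. By Lemma~\ref{monodromy} it has no eigenvalue $1$. Thus
$$r=\rk(c-1)\leqslant\sum_i\rk W_{v_i}\leqslant\sum_i n_i=r,$$
and $n_i=\rk W_{v_i}$ for all $i$.
\end{prf}

\begin{lemma}\label{parabolic}
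Let $0\neq\bar v\in D$ and let the $W_j$ be the irreducible factors of $W_v$.
\begin{itemize}
\item[\textup{(a)}] Each $W_j$ is a duality group, of rank $r_j<r$ and with
Coxeter number $h_j<h$.
\item[\textup{(b)}] The eigenvalues $\neq1$ of $w_v$ are the
$\mathbf e(m^*/h_j)$ with $m^*$ a coexponent of $W_j$.
\item[\textup{(c)}] Over $\bar v$ there is one point $\xi_j\in L$ for each $j$.
The germ $(L,\xi_j)$ is the product of $(L_{W_j},0)$ and a smooth germ.
Moreover $\A_{\xi_j}\cong\A_{W_j}$ and $K_v\cong\prod_j\A_{W_j}$.
\end{itemize}
\end{lemma}
\begin{prf}
(a) Since $W_v$ fixes $v$, we have $r_j<r$. Let $T=T_0(V_j/W_j)$, graded by the
degrees of $W_j$. Let $h_j$ be the largest degree and $T'\subset T$ the sum of
the components of smaller degree. The basic invariant vector fields $\theta$
of $W_j$ vanish at the origin, so they have linear parts
$\theta^{\rm lin}\in\operatorname{End}T$. If $\theta$ belongs to the coexponent
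$m^*$, then $\theta^{\rm lin}$ lowers degrees by $m^*-1$. Those with $m^*>1$
span a Lie algebra $\mathfrak n$ of nilpotent operators.

Let $\eta\in T$ be the component of $\partial_r$ under (\ref{local}). The
determinant of the fields $\theta$ is the discriminant of $W_j$. Along $\ell$
it equals $s^{r_j}\det(\theta^{\rm lin}\eta)_\theta+O(s^{r_j+1})$. By
Lemma~\ref{semisimple} the product of these discriminants vanishes to order
exactly $\sum r_j$. So the vectors $\theta^{\rm lin}\eta$ form a basis of $T$.
Consequently $\mathfrak n\eta=T'$ is a hyperplane, and the top component
$\eta_0$ of $\eta$ is nonzero. The orbit of $\eta$ under $\exp\mathfrak n$ is
open in $\eta+T'$. It is also closed, as are all orbits of unipotent groups on
affine varieties. Thus it contains $\eta_0$, and $\mathfrak n\eta_0=T'$. The
vectors $\theta^{\rm lin}\eta_0$, of degrees $h_j-m^*+1$, therefore form a basis
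of $T$. This is the duality for $W_j$.

For a reflecting hyperplane $H$ let $e_H$ be the order of its pointwise
stabilizer, and let $\pi_H$ be the orthogonal projection onto $H^\perp$ for an
invariant Hermitian form. By Schur's lemma and $\sum e_H=N+N^*$ we have
$\sum_He_H\pi_H=h$, and likewise for $W_j$. So for a unit vector $u\in V_j$
we get $h-h_j=\sum e_H\|\pi_Hu\|^2$, summed over the hyperplanes not belonging
to $W_j$. If $h_j=h$, all of these would contain $V_j$, and $V_j$ would be
$W$-stable. Hence $h_j<h$.

(b) Let $\tau_j$ be the basic invariant of $W_j$ of degree $h_j$. The
discriminant of $W_j$ has weighted degree $r_jh_j$, so it is $\tau_j^{r_j}$ plus
monomials of ordinary degree greater than $r_j$. Since $\eta_0\neq0$, the
function $\tau_j$ has a simple zero on $\ell$. Scaling the other coordinates of
$V_j/W_j$ to zero thus deforms the projection of our small circle, without
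meeting the discriminant, to a simple positive loop in the $\tau_j$-axis. So
$w_v$ is conjugate to the product of Coxeter elements of the $W_j$.
Now apply Lemma~\ref{monodromy} to each $W_j$.

(c) By (\ref{local}), near $\bar v$ the conormal variety of $D$ is the union of
the varieties $L_{W_j}$, each multiplied by the other factors of $M$. They lie
in disjoint subbundles of $\mathbb PT^*M$. Lemma~\ref{conormal} gives the claims
about the germs and about $K_v$. By Lemma~\ref{semisimple}, $E$ is zero in every
local factor of $T_{\bar v}M$ in which it is nilpotent. So the local factors of
$K_v$ are the $\A_{\xi_j}$.
\end{prf}

\section{Tangent algebra considerations}
We write $\m$ for the homogeneous maximal ideal of the graded ring at hand.

\begin{lemma}\label{linearterm}
If $r\geqslant4$, then $2m_{r-1}\geqslant h$ and $I\not\subset\m^2$.
\end{lemma}
\begin{prf}
Kelly's theorem \cite{Ke} says that a finite subset of a complex projective
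space lies in a plane if the line through any two of its points contains a
third. As $r\geqslant4$, some subspace of codimension two therefore lies in
exactly two reflecting hyperplanes. For a general point $v$ of this subspace,
$W_v$ is a product of two cyclic groups, of orders $e_1,e_2\geqslant2$. In
suitable affine coordinates $x_1,\dots,x_r$ centred at $v$, the functions
$x_1^{e_1},x_2^{e_2},x_3,\dots,x_r$ are local coordinates on $M$.
They are $O(s)$ on $\ell$.

Choose a nonzero linear combination $f$ of $t_1,\dots,t_{r-1}$ that satisfies
the $r-2$ conditions $\frac{\partial f}{\partial x_k}(v)=0$ for $k\geqslant3$.
Over $\ell$ and near $v$ we have $\partial f/\partial x_k=O(s)$ for
$k\geqslant3$, and $\partial f/\partial x_k=O(|s|^{1-1/e_k})$ for $k=1,2$.
Hence the function $\psi=\|df\|^2/|s|$ on $\ell\setminus\{\bar v\}$, formed with
an invariant Hermitian norm on $V^*$, is bounded on bounded sets. Outside the
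finite set $\ell\cap D$ it is positive. It is also subharmonic there, being
locally the squared norm of the holomorphic map $df/\sqrt s$. As $s\to\infty$,
the points of $V$ over $\ell$ have norm $O(|s|^{1/h})$, so
$\psi=O(|s|^{2m_{r-1}/h-1})$. By the maximum principle $\psi$ cannot tend to
zero. Thus $2m_{r-1}\geqslant h$, and $d_{r-1}>h-d_{r-1}=\alpha$.

The element $p_{r-1}^2-\sum_kc_{r-1,r-1}^kp_k$ of $I$ has degree $2\alpha$.
Setting $t_1=\dots=t_{r-2}=0$ leaves only linear monomials in the sum, because
$d_{r-1}>\alpha$ and $\deg p_k\geqslant\alpha$ for $k<r$. If $I\subset\m^2$,
then $\partial_{r-1}\circ\partial_{r-1}=0$ on the $t_{r-1}$-axis. At a nonzero
point of that axis $U$ would be nonzero and nilpotent, contrary to
Lemma~\ref{semisimple}.
\end{prf}

Splitting off a smooth factor from a Lagrangian variety by a Hamiltonian flow
is an idea of Givental \cite{Gi}, who also related Coxeter groups to products
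of plane curves with smooth spaces; compare \cite[Chapter~5]{He}.

\begin{lemma}\label{splitting}
For some $\epsilon\leqslant2$ one can write
$$\OO=\OO_0[g_1,z_1,\dots,g_\nu,z_\nu],\qquad I=(I_0,g_1,\dots,g_\nu),
\qquad\nu=r-1-\epsilon.$$
Here $\OO_0$ is a graded polynomial ring in $2\epsilon$ variables, the
$(g_i,z_i)$ are homogeneous canonical pairs which Poisson commute with
$\OO_0$, and $I_0\subset\m^2$ is a graded radical ideal of $\OO_0$.
\end{lemma}
\begin{prf}
Suppose that $g\in I\setminus\m^2$ is homogeneous. A multiple $z$ of some
variable of degree $h-\deg g$ satisfies $\{g,z\}=1$. The derivations
$\{g,\cdot\}$ and $\{\cdot,z\}$ commute. They have negative degree and so are
locally nilpotent. Hence $\OO=\OO'[g,z]$, where their common kernel
$\OO'\cong\OO/(g,z)$ is a graded polynomial ring with a nondegenerate bracket.
The ideal $I$ contains $g$ and is stable under
$\{g,\cdot\}=\partial/\partial z$, so it is generated by $g$ and $I\cap\OO'$.
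Repeating this step gives the decomposition.

To bound $\epsilon$, observe that it is the embedding dimension of $(L,0)$ minus
its dimension. If $r\leqslant3$, then $\epsilon\leqslant r-1\leqslant2$. If
$r\geqslant4$, then $\nu\geqslant1$ by Lemma~\ref{linearterm}. Translating $z_1$
shows that $(L,0)\cong(L,\xi)$ for some $\xi\neq0$, and we conclude by
Lemma~\ref{parabolic} and induction on $r$.
\end{prf}

\begin{proposition}\label{twogenerators}
The algebra $\A$ is generated by at most two elements.
\end{proposition}
\begin{prf}
We use induction on $r$. Let $\Lambda\cong\C^\nu$ be the subvariety of $L$ on
which the $g_i$ and the variables of $\OO_0$ vanish. For $\xi\in\Lambda$ let $Q$
be the cotangent space of $T^*Y$ at $\xi$, a symplectic vector space. Let
$F,J,Q_0\subset Q$ be spanned by the differentials of the $t_i$, of the $g_i$,
and of $\OO_0$, respectively. Then $F$ is Lagrangian and
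$J^\perp=Q_0\oplus J$. The cotangent space of $\A_\xi$ is $C=Q/(F+J)$, and
\begin{equation}\label{edim}
\dim C=\epsilon+j,\qquad j:=\dim(F\cap J).
\end{equation}
If $C_0$ is the image of $Q_0$ in $C$, then $C/C_0=Q/(F+J^\perp)$ is dual to
$F\cap J$. So $\dim C_0=\epsilon$. The kernel $Q_0\cap(F+J)$ of $Q_0\to C_0$ is
isotropic, hence Lagrangian in $Q_0$ and dual to $C_0$.

Take $\xi=0$. All these spaces are then graded, and degree $w$ is dual to degree
$h-w$. We may assume that $dg_1,\dots,dg_j$ span $F\cap J$. The ring
$\PP=\OO/(t_1,\dots,t_{r-1},g_{j+1},\dots,g_\nu)$ is a graded polynomial ring
with cotangent space $C$, and
$$\A=\B/(\varphi_1,\dots,\varphi_j),\qquad\B:=\PP/I_0\PP,$$
where $\varphi_i\in\m^2$ is the image of $g_i$. The degrees occurring in
$C/C_0$ are the numbers $h-\deg\varphi_i$.

\smallskip\noindent\emph{The case $\epsilon\leqslant1$.}
We adapt a degree count of K.~Saito \cite{Sa}. If $\epsilon=1$, then $I_0$ is
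generated by a squarefree polynomial in $\m^2$, in two variables whose degrees
add up to $h$. It is not divisible by the square of the variable of lower
degree, so its degree is at least $h$. If $\epsilon=0$, then $I_0=0$. Thus $\A$
is a complete intersection with $k=\epsilon+j$ generators, of degrees
$w_1\leqslant\dots\leqslant w_k$, and $k$ relations in $\m^2$, of degrees
$a_1\leqslant\dots\leqslant a_k$, and $\sum(a_i+w_i)\geqslant kh$.
Also $a_i\geqslant2w_i$, since otherwise the first $i$ relations, a regular
sequence, would lie in the ideal of the first $i-1$ variables. The top degree of
$\A$ is $\sum(a_i-w_i)$, and it is less than $h$. Hence
$$3h>3\sum(a_i-w_i)\geqslant\sum(a_i+w_i)\geqslant kh,$$
and $k\leqslant2$.

\smallskip\noindent\emph{The case $\epsilon=2$.}
We assume $j\geqslant1$ and derive a contradiction. By Lemma~\ref{parabolic},
induction, and (\ref{edim}), $F\cap J=0$ at all nonzero points of $\Lambda$.
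So the $(r-3)\times(r-1)$ matrix $(\{g_i,t_k\})$ on $\Lambda\cong\C^{r-3}$ drops
rank precisely at the origin. Its ideal of maximal minors has height at most
$3$, whence $r\leqslant6$.

The $t_i$ and the $g_i$ form a system of parameters of the Cohen--Macaulay ring
$\OO/I_0\OO\cong R[g_1,\dots,g_\nu]$. So $\B$ is Cohen--Macaulay of dimension
$j$ and embedding dimension $j+2$. By Abhyankar's inequality its multiplicity
$\mu$ at $\m$ is at least $3$. Since the parameters $\varphi_i$ lie in $\m^2$,
we have $r=\dim\A\geqslant2^j\mu$. This forces $j=1$, $\mu=3$, and $r=6$.

Write $\PP=\C[u_1,u_2,z]$ with homogeneous variables, where $u_1,u_2$ give a
basis of $C_0$ and have degrees $w_1\leqslant w_2$. In the one-dimensional
Cohen--Macaulay ring $\B$ one has $\dim\m^2/\m^3\leqslant\mu=3$. Therefore the
quadratic parts of the images of the elements of $I_0$ span a space of dimension
at least $3$. They lie in $\operatorname{Sym}^2C_0$, so they span it. The
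$\m$-adic associated graded ring of $\B$ is thus a quotient of
$\C[u_1,u_2,z]/(u_1,u_2)^2$. It equals this ring, whose proper graded quotients
have eventual Hilbert function less than $3$. Now
$$\dim\B/\varphi_1\m=6+1=\dim\B/\m^3,$$
so $\varphi_1\m=\m^3$, and the monomial $z^2$ must occur in $\varphi_1$.
Since $\deg\varphi_1=h-\deg z$, we get $\deg z=h/3$. Moreover $\A$ has the basis
$1,u_1,u_2,z,zu_1,zu_2$. Adding up degrees we find
$$2(w_1+w_2)+h=N^*-6<\tfrac12(N+N^*)=3h,$$
that is, $w_1+w_2<h$.

The kernel of $Q_0\to C_0$ has the degrees $h-w_1$ and $h-w_2$, and both exceed
$w_1$. So $w_1$ is the lowest degree of a variable of $\OO_0$, and $Q_0\to C_0$
is injective in that degree. Take $g\in I_0$ of degree $2w_1$ whose image in
$\PP$ has quadratic part $u_1^2$. Then $g$ is a quadratic form in the variables
of degree $w_1$, and by injectivity it is the square of a linear form. This is
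impossible, because $I_0\subset\m^2$ is radical.
\end{prf}

\begin{theorem}\label{structure}
Let $W$ be a duality group of rank $r\geqslant2$, and let $x=p_{r-1}$, an
element of degree $\alpha$. Then $\dim\A/x\A\leqslant2$.
\end{theorem}
\begin{prf}
Suppose that $k:=\dim\A/x\A\geqslant3$. The element $x$ has the lowest positive
degree, so $x\notin\m^2$. By Proposition~\ref{twogenerators} we have
$\A/x\A=\C[y]/(y^k)$ for some $y=p_i$ of degree $\beta\geqslant\alpha$.
Put $\tau=t_{r-1}$ and $d=\deg\tau=h-\alpha$. Since $y^{k-1}\neq0$,
\begin{equation}\label{bounds}
1+(k-1)\beta<h,\qquad\mbox{and hence}\qquad\beta<h/2<d.
\end{equation}
Let $R'=R/(t_1,\dots,t_{r-2})$, and let $\bar v\in M$ be the point with $\tau=1$
and all other coordinates zero. There $E=\frac dhx$, so $K_v=R'/(x,\tau-1)$.
By Nakayama's lemma $1,y,\dots,y^{k-1}$ generate $R'/xR'$ over $\C[\tau]$.

We claim that they form a basis. Let $\omega$ be the linear form on $\A$ of
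weight $(k-1)\beta$ that kills $x\A$ and takes the value $1$ on $y^{k-1}$. Using
the basis $(p_i)$, regard it also as a linear form on $T_{\bar v}M$. A
homogeneous element of $R'$ of degree $\delta$ has the same coefficient of $p_i$
at $\tau=0$ and at $\tau=1$, unless $\deg p_i\leqslant\delta-d$. For each
element $xp_i$ we have $\delta-d<2\alpha\leqslant(k-1)\beta$, and for
$1,y,\dots,y^{k-1}$ we also have $\delta-d<(k-1)\beta$. So $\omega$ descends to
$K_v$, where it kills $1,\dots,y^{k-2}$ but not $y^{k-1}$. Hence the minimal
polynomial of $y$ in $K_v$ has degree $k$. A homogeneous relation over
$\C[\tau]$ would survive at $\tau=1$, so the claim follows. Thus
$$R'/xR'=\C[\tau,y]/(\pi)$$
with $\pi$ homogeneous, and monic of degree $k$ in $y$.

Expand the image of $p_i$ in the monomials $\tau^ay^b$ with $b<k$. As
$\deg p_i<h\leqslant d+\beta$, none with $a,b\geqslant1$ occurs. So for
$1\leqslant b<k$ the coefficient of $y^b$ in $K_v$ is a nonzero covector of
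weight $b\beta$ that kills the image of $U(\bar v)$. By Lemmas~\ref{monodromy}
and~\ref{parabolic}(b), together with (\ref{bounds}), for each such $b$
\begin{equation}\label{match}
\frac{1+b\beta}{h}=\frac{m^*}{h_j}\quad
\mbox{for a coexponent $m^*$ of some factor $W_j$ of $W_v$.}
\end{equation}

Suppose first that $\pi=y^k$. Then $K_v$ is local, so $W_v$ has a single factor
$W_1$. By (\ref{match}) for $b=1,2$, the number
$\frac1h=2\,\frac{1+\beta}h-\frac{1+2\beta}h$ is an integer multiple of
$\frac1{h_1}$. This contradicts $h_1<h$.

So $\pi$ contains a monomial $\tau^ay^b$ with $a\geqslant1$, and in particular
$d\leqslant k\beta$. For any such monomial
$b\beta\leqslant k\beta-d<\alpha+\beta$, so $b\leqslant1$. The values $b=0$ and
$b=1$ cannot both occur, since $d$ does not divide $\beta$. Therefore
$\pi(1,y)$ is $y^k+\kappa$ or $y^k+\kappa y$ with $\kappa\neq0$, and $K_v$ is
reduced. By Lemma~\ref{parabolic}(c) all the $W_j$ have rank one, so $m^*=1$
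and $h_j\geqslant2$ in (\ref{match}). Taking $b=k-1$ we obtain
$$2(k-1)\beta<h=d+\alpha\leqslant(k+1)\beta,$$
which contradicts $k\geqslant3$.
\end{prf}

\section{Synthesis and explicit formulae}
We now drop the assumption that $W$ is a duality group.

\begin{theorem}\label{complexthm}
Let $W$ be an irreducible finite complex reflection group of rank $r$, and let
$\alpha=m_2^*-1$ \textup(with $\alpha=1$ if $r=1$\textup). There are integers
$\beta,a,b$ and $0\leqslant l<r$ such that, as multisets,
\begin{align*}
\{m_1^*,\dots,m_r^*\}&=\{1+j\alpha\mid0\leqslant j<r-l\}\cup
\{1+\beta+j\alpha\mid0\leqslant j<l\},\\
\{m_1,\dots,m_r\}&=\{a-j\alpha\mid0\leqslant j<r-l\}\cup
\{b-j\alpha\mid0\leqslant j<l\}.
\end{align*}
Hence \textup{(\ref{coexp})} and \textup{(\ref{exp})} hold for all
$n\in\mathbb Z_{\geqslant0}$. For duality groups one can take $a=h-1$ and
$b=h-1-\beta$.
\end{theorem}
\begin{prf}
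The case $r=1$ is trivial. Let $W$ be a duality group with $r\geqslant2$. As a
graded $\C[x]$-module, $\A$ is a direct sum of graded cyclic modules. By
Theorem~\ref{structure} there are at most two of them. One is generated in
degree $0$. If there is another, let $\beta$ be the degree of its generator and
$l$ its dimension; otherwise put $l=0$ and let $\beta$ be arbitrary. Comparing
Hilbert series gives the coexponents, and duality gives the exponents.

By the classification \cite[Appendix~D]{LT}, the other groups are certain groups
of rank two, the groups $G(m,p,r)$ with $1<p<m$, and $G_{31}$. In rank two take
$l=1$, $\beta=\alpha$, $a=m_2$, and $b=m_1$. The group $G(m,p,r)$ has the
coexponents $1,m+1,\dots,(r-1)m+1$ and the degrees $m,2m,\dots,(r-1)m,rm/p$.
Here take $l=1$, $\beta=(r-1)m$, $a=(r-1)m-1$, and $b=rm/p-1$. For $G_{31}$ see
the table below.
\end{prf}

The table lists the nonreal exceptional groups of rank at least three for which
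one progression is not enough.
$$\begin{array}{|c|l|l|c|c|c|c|}\hline
W&\mbox{coexponents}&\mbox{exponents}&\alpha&\beta&l&a,b\\\hline\hline
G_{24}&1,9;\ 11&13,5;\ 3&8&10&1&13,3\\
G_{27}&1,19;\ 25&29,11;\ 5&18&24&1&29,5\\
G_{29}&1,9,17;\ 13&19,11,3;\ 7&8&12&1&19,7\\
G_{31}&1,13;\ 17,29&23,11;\ 19,7&12&16&2&23,19\\
G_{33}&1,7,13;\ 9,15&17,11,5;\ 9,3&6&8&2&17,9\\
G_{34}&1,13,25,37;\ 19,31&41,29,17,5;\ 23,11&12&18&2&41,23\\\hline
\end{array}$$

\begin{theorem}\label{realthm}
Let $W$ be an irreducible finite Coxeter group. Put $\alpha=m_2-1$
\textup(read $m_2=2$ if $r=1$\textup) and $\rho=h-2-\frac12(r-2)\alpha$. Then
\begin{equation}\label{threeparameters}
\sum_{i=1}^rq^{m_i}=q\,(1+q^{\rho})\,\frac{1-q^{r\alpha/2}}{1-q^\alpha}\,.
\end{equation}
Hence \textup{(\ref{real})} holds, and every power sum of the exponents is a
universal polynomial in $h$, $r$, and $m_2$.
\end{theorem}
\begin{prf}
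By Theorem~\ref{complexthm} for duality groups,
$$f(q):=(1-q^\alpha)\sum_{i=1}^rq^{m_i-1}
=1+q^\beta-q^{(r-l)\alpha}-q^{\beta+l\alpha}.$$
So $f$ has constant term $1$, and its positive coefficients add up to at most
$2$. With $\sigma=h-2+\alpha$, the relations $m_i+m_{r+1-i}=h$ give
$q^\sigma f(1/q)=-f(q)$. Therefore
$$f(q)=1+q^\kappa-q^{\sigma-\kappa}-q^\sigma=(1+q^\kappa)(1-q^{\sigma-\kappa})$$
for some $\kappa$, where $\kappa=\sigma/2$ if $f$ has only one positive term.
Dividing by $1-q^\alpha$ and letting $q\to1$ gives $r\alpha=2(\sigma-\kappa)$.
Thus $\kappa=\rho$, which proves (\ref{threeparameters}). For $q=e^t$ the two
sides of (\ref{threeparameters}) are, by (\ref{defS}), the exponential
generating series of the two sides of (\ref{real}).
\end{prf}

\begin{remark}
No two of $h,r,m_2$ determine the sum of the squares. The types
$\mathsf B_6$ and $\mathsf E_6$ share $(h,r)$ and give $286$ and $276$. The types
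$\mathsf B_4$ and $\mathsf D_4$ share $(r,m_2)$ and give $84$ and $44$. The types
$\mathsf B_3$ and $\mathsf D_4$ share $(h,m_2)$ and give $35$ and $44$.
\end{remark}

\begin{remark}
Theorem~\ref{realthm} proves Macdonald's factorization (\ref{product}) without
the classification, with $V_+=\{r\alpha/2,\,2\rho\}$ and $V_-=\{\alpha,\rho\}$.
(If $\rho$ is not an integer, it equals $r\alpha/2$ and cancels.) By
\cite[Theorem~3.3]{BS} the power sums can therefore also be written with Todd
polynomials, as $n!\,r\Td_n(\gamma_1,\dots,\gamma_n)$, where now
$$\sum_{n=0}^\infty\gamma_nt^n=
\frac{(1+t)(1-\alpha t)(1-\rho t)}{(1-t)(1-\frac12r\alpha t)(1-2\rho t)}$$
involves only $h$, $r$, and $m_2$.
\end{remark}

For computations it is convenient to centre the exponents. Then
(\ref{threeparameters}) becomes
$$\sum_{i=1}^re^{(m_i-h/2)t}
=2\cosh(\rho t/2)\,\frac{\sinh(r\alpha t/4)}{\sinh(\alpha t/2)}\,,$$
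and for example
\begin{align*}
\sum_{i=1}^r\Bigl(m_i-\frac h2\Bigr)^2
&=r\Bigl(\frac{\rho^2}4+\frac{\alpha^2(r^2-4)}{48}\Bigr),\\
\sum_{i=1}^r\Bigl(m_i-\frac h2\Bigr)^4
&=r\Bigl(\frac{\rho^4}{16}+\frac{\alpha^2\rho^2(r^2-4)}{32}
+\frac{\alpha^4(r^2-4)(3r^2-28)}{3840}\Bigr).
\end{align*}
In the crystallographic case the sum of the $n$th powers of the heights of the
positive roots equals $\sum_i(1^n+\dots+m_i^{\,n})$. So the sums in Panyushev's
question are polynomials in $h$, $r$, and $m_2$ as well.

At the end of \cite{BS} an approach through lattice points is asked for.
Theorem~\ref{complexthm} supplies a polygon. For $l\geqslant1$ the coexponents
are the values of $1+\alpha X+\beta Y$ at the lattice points of the (possibly
degenerate) trapezoid with vertices $(0,0)$, $(r-l-1,0)$, $(l-1,1)$, $(0,1)$;
for $l=0$ only its base remains. For duality groups these points index a basis
of $\A$. We do not know how to obtain the trapezoid for the other groups
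without the classification.

\end{document}
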